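\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\ti}{\widetilde}

\begin{document}

\title{Modular residues and Poisson degeneracy loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a Poisson structure of generic rank $2m$ on a Fano manifold, we study whether its modular residues $\Res^0,\ldots,\Res^{m-1}$ can vanish on the degeneracy schemes $D_{2k}$. We show that the last residue is always supported in dimension at least $2m-1$, and that all the others can be zero simultaneously. In particular, the modular vector field can vanish along the zero scheme of the Poisson structure, which answers a question of Aza. On the other hand, if $\dim D_{2k}\le 2k+1$ for all $k<m$, then each $\Res^k$ is non-zero and has support of dimension exactly $2k+1$, although it may vanish at every point. These results follow from a lower bound for the support of the residues of an ample Poisson line bundle along a Poisson subvariety with arbitrary singularities.
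\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
{\small\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

Let $X$ be a complex Fano manifold with a holomorphic Poisson structure $\pi$ of generic rank $2m>0$, and let $D_{2k}$ be the zero scheme of $\pi^{k+1}$. Bondal \cite{bon} conjectured that $\dim D_{2k}\ge 2k+1$ whenever $2k<\dim X$. The case $k=m-1$ is due to Polishchuk \cite{pol} and Beauville \cite{bea}. The conjecture was proved for fourfolds by Gualtieri--Pym \cite{gp}, and recently for fivefolds by Druel--Pereira--Pym--Touzet \cite{dppt}. As a possible explanation for the number $2k+1$, Gualtieri and Pym introduced the \emph{modular residues}
\[ \Res^k=(Z\wedge\pi^k)|_{D_{2k}}, \]
where $Z$ is the modular vector field. These are multiderivations of degree $2k+1$ on the schemes $D_{2k}$, and they are defined more generally for any Poisson line bundle. In \cite{aza}, Aza raised the problem of relating ampleness of the line bundle to non-vanishing of its residues. He asked in particular whether $Z$ can vanish along $D_0$.

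In this paper, we answer Aza's question and prove non-vanishing theorems for the residues. The answer is that $Z$ can vanish along the scheme $D_0$, even if this scheme is smooth. In fact, for every $m$ there is a Poisson structure on $\PP^{2m}$ with $\Res^0=\cdots=\Res^{m-2}=0$. The remaining residue cannot be zero: writing $\Sigma_k\subset D_{2k}$ for the support of $\Res^k$, we always have $\dim\Sigma_{m-1}\ge 2m-1$. If the degeneracy loci are no larger than Bondal's bound, we show that $\dim\Sigma_k=2k+1$ for all $k<m$. Thus the residues do account for the dimensions in this extremal case. The scheme structure is essential here, since there are extremal examples in which every residue vanishes pointwise.

These statements come from an estimate for an arbitrary ample Poisson line bundle. Let $Y$ be a Poisson subvariety of generic rank $2k\ge2$. We prove that
\[ \dim(Y\cap\Sigma_{k-1})\ge 2k-1 \]
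in each of three cases: the $k$-th residue vanishes pointwise on $Y$; or $\dim Y=2k$; or $\dim Y=2k+1$ and $Z$ is tangent to $Y$. The closest earlier results are \cite[Lemma 16]{gp} for the first case, and \cite[Section 4]{dppt} for the other two. They bound the dimension of the larger set $\operatorname{Sing}(Y)\cup(Y\cap D_{2k-2})$, and do not address the vanishing of $\Res^{k-1}$. We also strengthen the dichotomy \cite[Theorem 1.3]{aza} for consecutive degeneracy loci to one for the supports of consecutive residues. Bondal's conjecture itself is not proved here; see Remark \ref{rem:open}.

Our method is to blow up $D_{2k-2}$, after which the rank drop causes no difficulty away from $\Sigma_{k-1}$. On the blow-up we adapt two known arguments. One is Bott's vanishing theorem \cite{bott}, which was used on Nash blow-ups of foliations by Sert\"oz \cite{ser} and Brasselet--Suwa \cite{bs}. The other is the cohomological constraint on invariant subvarieties of Esteves--Kleiman \cite{ek}, together with its refinement in \cite{dppt} using the closed $1$-form dual to $Z$.

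Section \ref{sec:res} recalls Poisson line bundles and their residues. In Section \ref{sec:blow} we construct the blow-up and prove the two vanishing statements. Section \ref{sec:sup} contains the main estimate, which is specialized to Fano manifolds in Section \ref{sec:fano}. The examples with vanishing residues are given in Section \ref{sec:ex}.

\section{Poisson line bundles}\label{sec:res}

\subsection{Definition of a Poisson line bundle}
Let $(X,\pi)$ be a connected complex Poisson manifold. We write $\pi^\sharp(\eta)=\iota_\eta\pi$, and pair multivectors with forms in such a way that $\langle\iota_\eta\Phi,\xi\rangle=\langle\Phi,\eta\wedge\xi\rangle$. Thus
\begin{equation}\label{eq:contract}
\iota_\eta\pi^k=k\,\pi^\sharp(\eta)\wedge\pi^{k-1}.
\end{equation}

\begin{definition}
A \emph{Poisson line bundle} is a holomorphic line bundle $L\to X$, together with a holomorphic vector field $Z_s$ for each local frame $s$, compatible with restriction, such that $Z_s$ preserves $\pi$ and
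\begin{equation}\label{eq:gauge}
Z_{gs}=Z_s+\pi^\sharp(d\log g)
\end{equation}
for all nowhere vanishing holomorphic functions $g$.
\end{definition}

Up to a sign convention, this is an invertible Poisson module in the sense of \cite{pol,gp}.

\begin{example}\label{ex:modular}
Let $L=K_X^{-1}$. If $s$ is the frame dual to a local volume form $\nu$, put $Z_s(f)=\dv_\nu(\pi^\sharp(df))$. This is the \emph{modular vector field} \cite{wei}, and it makes $L$ into a Poisson line bundle. Suppose $\pi$ has generic rank $2m$. Near a general point there are coordinates in which $\pi$ is constant, and then $Z_s=0$ for the coordinate frame. Hence $Z_s\wedge\pi^m=0$ everywhere, for all frames $s$.
\end{example}

\subsection{Degeneracy loci}
Let $I_k\subset\OO_X$ be the ideal generated by the coefficients of $\pi^{k+1}$. The \emph{degeneracy locus} $D_{2k}$ is the subscheme defined by $I_k$. Its points are those where $\pi$ has rank at most $2k$.

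By a \emph{Poisson subvariety} we mean a closed, reduced and irreducible subvariety $Y$ to which all Hamiltonian vector fields are tangent. The flow of any local vector field preserving $\pi$ preserves each irreducible component of the set $D_{2k}$. These components are therefore Poisson subvarieties, and the vector fields $Z_s$ are tangent to them.

\subsection{Residues}
By \eqref{eq:contract} and \eqref{eq:gauge}, the class of $Z_s\wedge\pi^k$ modulo $I_k$ does not depend on $s$.

\begin{definition}[\cite{gp}]
The \emph{$k$-th residue} of $L$ is the section
\[ \Res^k\in H^0\big(X,\ \wedge^{2k+1}T_X\otimes\OO_X/I_k\big) \]
given locally by $Z_s\wedge\pi^k$. We denote its support by $\Sigma_k$. For $L=K_X^{-1}$, the $\Res^k$ are called the \emph{modular residues}.
\end{definition}

Thus $\Sigma_k$ is a closed analytic subset of $D_{2k}$, and $x\notin\Sigma_k$ if and only if the coefficients of $Z_s\wedge\pi^k$ lie in $I_k$ near $x$. We say that $\Res^k$ \emph{vanishes pointwise} on a subset of $D_{2k}$ if $Z_s\wedge\pi^k$ takes the value zero at each of its points. This is weaker than the condition that the subset is disjoint from $\Sigma_k$.

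\section{Blowing up the degeneracy locus}\label{sec:blow}

Throughout this Section, $X$ is projective, $L$ is an ample Poisson line bundle, and $Y\subset X$ is a Poisson subvariety on which $\pi$ has generic rank $2k\ge2$. We put $\Sigma=Y\cap\Sigma_{k-1}$.

Let $c\in H^1(X,\Omega^1_X)$ be the Atiyah class of $L$. It is represented in \v Cech cohomology by the logarithmic differentials of the transition functions, up to sign. Given a Hermitian metric on $L$, it is represented by
\[ \omega=\db\p\phi_s,\qquad \phi_s=\log\|s\|^2, \]
and $\frac{i}{2\pi}\omega$ is the Chern form of the metric.

\subsection{The maps $P$ and $Q_s$}
Choose a birational morphism $\rho\colon\ti Y\to Y$, with $\ti Y$ smooth and projective, such that the ideal $\J=I_{k-1}\cdot\OO_{\ti Y}$ is invertible. Let
\[ \E^p=\rho^*\Omega_X^p,\qquad \ti U=\rho^{-1}(Y\setminus\Sigma). \]
Pairing with $\pi^k$ defines a surjective map of vector bundles
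\[ P\colon\E^{2k}\to\J,\qquad P(\xi)=\langle\pi^k,\xi\rangle. \]
If $e$ is a local generator of $\J$, then $e^{-1}\rho^*\pi^k$ is a nowhere vanishing section of $\rho^*\wedge^{2k}T_X$. It is decomposable at general points, hence at all points. It therefore defines a subbundle
\[ F\subset\rho^*T_X \]
of rank $2k$, equal to $\ran(\pi^\sharp)$ at general points. The map $P$ identifies $\J$ with $\det F^*$, and becomes restriction of forms to $F$.

By the definition of $\Sigma$, each local frame $s$ gives a holomorphic map over the corresponding open subset of $\ti U$,
\[ Q_s\colon\E^{2k-1}\to\J,\qquad Q_s(\xi)=k\,\langle Z_s\wedge\pi^{k-1},\xi\rangle. \]
Equations \eqref{eq:contract} and \eqref{eq:gauge} show that
\begin{equation}\label{eq:Q}
Q_{gs}(\xi)=Q_s(\xi)+P(d\log g\wedge\xi).
\end{equation}

\subsection{Bott vanishing}

\begin{proposition}\label{prop:bott}
Suppose $\Res^k$ vanishes pointwise on $Y$, and let $q=\dim Y-2k$. Then the pull-back of $c^{q+1}$ to $H^{q+1}(\ti U,\Omega^{q+1}_{\ti U})$ is zero.
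\end{proposition}

\begin{proof}
The assumption says that $Z_s$ lies in $F$ at general points. Hence $Q_s$ factors through the restriction map $\E^{2k-1}\to\wedge^{2k-1}F^*$ at general points, and by continuity at all points of $\ti U$. The wedge product
\[ F^*\otimes\wedge^{2k-1}F^*\to\det F^* \]
is a perfect pairing. So there is a unique holomorphic section $\theta_s$ of $F^*$ with $Q_s(\xi)=P(\theta_s\wedge\xi)$. By \eqref{eq:Q},
\[ \theta_{gs}=\theta_s+d\log g|_F. \]
This shows that the image of $c$ in $H^1(\ti U,F^*)$ is zero. The image of $c$ in $H^1(\ti U,\E^1)$ thus comes from $H^1(\ti U,F^\perp)$, where $F^\perp\subset\E^1$ is the annihilator of $F$.

At general points $F$ is tangent to $Y$, so the natural map $F^\perp\to\Omega^1_{\ti Y}$ has generic rank $q$. Its $(q+1)$-st exterior power is therefore zero, and the claim follows.
\end{proof}

\subsection{The top degree class}
The following result needs no assumption on $\Res^k$.

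\begin{proposition}\label{prop:top}
If $\dim\Sigma\le 2k-2$, then $P(c^{2k})=0$ in $H^{2k}(\ti Y,\J)$.
\end{proposition}

\begin{proof}
Choose sections $\sigma_0,\ldots,\sigma_{2k-2}$ of a very ample power of $L$, with no common zero on $\Sigma$. Give $L$ a smooth Hermitian metric such that $\sum\|\sigma_i\|^2=1$ on a neighbourhood of $\Sigma$ in $X$. On this neighbourhood $\omega$ is pulled back from $\PP^{2k-2}$, and so $\omega^{2k-1}=0$ there.

We regard a form of type $(p,r)$ on $X$ as an $\E^p$-valued form of type $(0,r)$ on $\ti Y$. Consider the $\J$-valued form of type $(0,2k-1)$,
\[ \Theta=Q_s(\omega^{2k-1})-P(\p\phi_s\wedge\omega^{2k-1}). \]
Since $\p\phi_{gs}=\p\phi_s+d\log g$, Equation \eqref{eq:Q} shows that $\Theta$ is independent of $s$. It is hence a smooth form on $\ti U$. It vanishes near $\rho^{-1}(\Sigma)$, and extends by zero to all of $\ti Y$. As $P$ and $Q_s$ are holomorphic and $\db\omega=0$, we obtain $\db\Theta=-P(\omega^{2k})$.
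\end{proof}

Given a morphism $j\colon W\to\ti Y$ from a smooth variety and a local section $\xi$ of $j^*\E^p$, we write $\xi|_W$ for the resulting $p$-form on $W$.

\begin{corollary}\label{cor:eta}
Suppose $\dim\Sigma\le 2k-2$. Let $W$ be a connected projective manifold of dimension $2k+q$, with a morphism $j\colon W\to\ti Y$ and a non-zero holomorphic $q$-form $\eta$. Assume that
\begin{equation}\label{eq:directed}
\eta\wedge\xi|_W=0
\end{equation}
for all local sections $\xi$ of $j^*\ker(P)$. Then $\rho\circ j$ is not generically finite onto its image.
\end{corollary}

\begin{proof}
By \eqref{eq:directed}, the map $j^*\E^{2k}\to K_W$, $\xi\mapsto\eta\wedge\xi|_W$ factors through $j^*\J$. Proposition \ref{prop:top} then gives $\eta\wedge c^{2k}=0$ in $H^{2k}(W,K_W)$. The form $\eta$ is closed, so $\bar\eta$ defines a class in $H^q(W,\OO_W)$. Consequently
\[ \int_W\eta\wedge\bar\eta\wedge\omega^{2k}=0 \]
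for every Hermitian metric on $L$. Choose a metric with positive curvature. Up to a non-zero constant, the integrand is then non-negative. It is positive at all points where $\eta\ne0$ and $\rho\circ j$ is an immersion. Hence there are no such points.
\end{proof}

\section{The support of the residues}\label{sec:sup}

\subsection{Closed $1$-forms}
We will need an extension property of closed $1$-forms. Results of this type go back to van Straten--Steenbrink \cite{vss}; we include a proof of the version that we use.

\begin{lemma}\label{lem:extend}
Let $\rho\colon\ti Y\to Y$ be a birational morphism of projective varieties, with $\ti Y$ smooth. Let $\alpha$ be a closed meromorphic $1$-form on $\ti Y$, whose polar set is contained in a simple normal crossing divisor. Suppose that $\dim\rho(E)<\dim E$ for every component $E$ of the polar set. Then $\alpha$ is holomorphic.
\end{lemma}

\begin{proof}
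We may replace $Y$ by its normalization. We use the negativity lemma in two forms. First, an exceptional real divisor that is numerically trivial is zero \cite[Lemma 3.39]{km}. Second, a non-zero effective exceptional divisor $B$ has a component that is covered by curves $C$ with $B\cdot C<0$ \cite[Lemma 3.6.2]{bchm}.

Let $E_i$ be the components of the polar set, with local equations $x_i$. Locally,
\[ \alpha=\sum_i r_i\,\frac{dx_i}{x_i}+df, \]
where $f$ is meromorphic and $r_i\in\C$ is the residue along $E_i$. The residue theorem gives $\sum r_i[E_i]=0$ in $H^2(\ti Y,\C)$. Taking real and imaginary parts, we conclude that all $r_i$ are zero.

The local primitives $f$ now differ by constants, so they have a common polar divisor $B$. Regard them as local sections of $\OO(B)$. On any component $E$ of $B$, their restrictions agree on overlaps and define a non-zero section of $\OO(B)|_E$. Hence $B\cdot C\ge0$ for every irreducible curve $C\subset E$ through a general point of $E$. This forces $B=0$.
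\end{proof}

\subsection{The main estimate}

\begin{theorem}\label{th:main}
Let $X$ be a projective Poisson manifold with an ample Poisson line bundle, and let $Y\subset X$ be a Poisson subvariety on which $\pi$ has generic rank $2k\ge2$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\Res^k$ vanishes pointwise on $Y$;
\item[(b)] $\dim Y=2k$;
\item[(c)] $\dim Y=2k+1$, and the vector fields $Z_s$ are tangent to $Y$.
\end{enumerate}
Then $\dim(Y\cap\Sigma_{k-1})\ge 2k-1$.
\end{theorem}

\begin{proof}
We use the notation of Section \ref{sec:blow}. Assume, for a contradiction, that $\dim\Sigma\le2k-2$.

(a) Put $q=\dim Y-2k$, and intersect $Y$ with $2k-1$ general members of a very ample multiple of $L$. The intersection is disjoint from $\Sigma$. By Bertini's theorem, its preimage $S\subset\ti U$ is a smooth projective variety of dimension $q+1$. Its degree with respect to $L$ is a positive multiple of the degree of $Y$. This contradicts Proposition \ref{prop:bott}.

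(b) At general points $F$ is the tangent space of $Y$. Hence \eqref{eq:directed} holds for $W=\ti Y$ and $\eta=1$, contradicting Corollary \ref{cor:eta}.

(c) By (a), we may assume that $Z_s\wedge\pi^k$ is not identically zero on $Y$. On the set of smooth points of $Y$ where it is non-zero, define a $1$-form $\alpha$ by
\[ \alpha(Z_s)=1,\qquad \alpha|_{\ran(\pi^\sharp)}=0. \]
This does not depend on $s$, by \eqref{eq:gauge}. The form $\alpha$ is closed, as observed in \cite{dppt}. Indeed, transporting Darboux coordinates on a leaf by the flow of $Z_s$ gives coordinates in which $\pi$ is constant, $Z_s=\p_t$, and $\alpha=dt$.

The form $\alpha$ is also meromorphic on $\ti Y$. To see this, choose local holomorphic functions $f_0,\ldots,f_{2k}$ on $X$ that restrict to coordinates at general points of $Y$. Up to sign, the coefficient of $df_i$ in $\alpha$ is
\[ \frac{\langle\pi^k,\ df_0\wedge\cdots\widehat{df_i}\cdots\wedge df_{2k}\rangle}{\langle Z_s\wedge\pi^k,\ df_0\wedge\cdots\wedge df_{2k}\rangle}. \]
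After further blow-ups, we may assume that the polar set of $\alpha$ is contained in a simple normal crossing divisor. Since $\ker\alpha=F$ at general points,
\begin{equation}\label{eq:alpha}
\alpha\wedge\xi|_{\ti Y}=0
\end{equation}
for all local sections $\xi$ of $\ker(P)$.

Let $E$ be a component of the polar set, with local equation $x$ near a general point. Write $\alpha=x^{-a}\alpha_0$, where $a\ge1$ and $\alpha_0$ is holomorphic and non-zero at general points of $E$. From
\[ 0=x^{a+1}d\alpha=-a\,dx\wedge\alpha_0+x\,d\alpha_0 \]
we see that $\alpha_0$ is a multiple of $dx$ along $E$. Equation \eqref{eq:alpha} then gives $\xi|_E=0$ for all local sections $\xi$ of $\ker(P)$. Corollary \ref{cor:eta}, applied to $W=E$ and $\eta=1$, shows that $\dim\rho(E)<\dim E$.

By Lemma \ref{lem:extend}, $\alpha$ is holomorphic on $\ti Y$. But now \eqref{eq:alpha} contradicts Corollary \ref{cor:eta}, applied to $W=\ti Y$ and $\eta=\alpha$.
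\end{proof}

\section{Fano manifolds}\label{sec:fano}

From now on $X$ is Fano, $\pi$ has generic rank $2m>0$, and $\Res^k$ denotes the modular residue. By Example \ref{ex:modular}, $\Res^k=0$ for $k\ge m$.

\subsection{Non-vanishing of the modular residues}

\begin{theorem}\label{th:fano}
The supports $\Sigma_k$ of the modular residues have the following properties.
\begin{enumerate}
\item[(a)] $\dim\Sigma_{m-1}\ge 2m-1$.
\item[(b)] If $\pi$ has rank $2k\ge2$ at some point, then
\[ \dim\Sigma_k\ge 2k+1\quad\text{or}\quad\dim\Sigma_{k-1}\ge 2k-1. \]
\item[(c)] If $k\ge1$, and $D_{2k}\setminus D_{2k-2}$ has an irreducible component of dimension at most $2k+1$, then $\dim\Sigma_{k-1}\ge 2k-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Theorem \ref{th:main}(a) for $Y=X$.

For (b), let $Y$ be a component of $D_{2k}$ that is not contained in $D_{2k-2}$. If $\Res^k$ vanishes pointwise on $Y$, the second inequality holds by Theorem \ref{th:main}(a). Otherwise the closed set $\Sigma_k$ contains a dense open subset of $Y$, and hence contains $Y$. At a general point of $Y$, the tangent space then contains $\ran(\pi^\sharp)$ together with a vector $Z_s\notin\ran(\pi^\sharp)$. So $\dim Y\ge2k+1$.

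For (c), the closure of the given component is a component of $D_{2k}$, of dimension $2k$ or $2k+1$. Theorem \ref{th:main}(b) or (c) applies to it.
\end{proof}

\begin{remark}
For a local volume form $\nu$, the symplectic foliation is defined by the form $\eta=\iota_{\pi^m}\nu$, and $d\eta$ is a non-zero multiple of $\iota_{Z_s\wedge\pi^{m-1}}\nu$. Thus $\Sigma_{m-1}$ is the analogue for $\eta$ of the support of the Kupka scheme of Massri--Molinuevo--Quallbrunn \cite{mmq}.
\end{remark}

\begin{example}
Let $G$ be a complex semisimple group of adjoint type. Its wonderful compactification $X$ is Fano \cite[Section 6.1]{bk}. A Manin triple $(\g\oplus\overline{\g},\g_1,\g_2)$ defines a Poisson structure on $X$, see Evens--Lu \cite{el}. Suppose $\g_1,\g_2$ are the Lie algebras of connected algebraic subgroups $G_1,G_2\subset G\times G$. The stabilizer algebras along $G\subset X$ are Lagrangian. By Li-Bland--Meinrenken \cite[Section 5.1]{lbm}, the symplectic leaves in $G$ are therefore the components of the intersections of $G_1$-orbits with $G_2$-orbits, and in particular they are algebraic. Theorem \ref{th:main}(b) shows that the boundary of any such leaf of dimension $2k\ge2$ has a component of dimension $2k-1$ contained in $\Sigma_{k-1}$.
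\end{example}

\subsection{Degeneracy loci of minimal dimension}

\begin{theorem}\label{th:extremal}
Suppose that $\dim D_{2k}\le2k+1$ for all $k<m$. Then
\[ \dim\Sigma_k=\dim D_{2k}=2k+1 \]
for all $k<m$. In particular, none of $\Res^0,\ldots,\Res^{m-1}$ is zero.
\end{theorem}

\begin{proof}
Since $\Sigma_k\subset D_{2k}$, it is enough to show that $\dim\Sigma_k\ge2k+1$. For $k=m-1$ this is Theorem \ref{th:fano}(a). Suppose it holds for some $k\ge1$. Then $D_{2k}$ has a component of dimension $2k+1$. This component is not contained in $D_{2k-2}$, which has dimension at most $2k-1$. Theorem \ref{th:fano}(c) gives $\dim\Sigma_{k-1}\ge2k-1$, and the result follows by descending induction.
\end{proof}

\begin{remark}\label{rem:open}
We do not know whether the second inequality of Theorem \ref{th:fano}(b) holds whenever the rank $2k$ is attained. By the same descending induction, this would imply Bondal's conjecture.
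\end{remark}

\section{Vanishing of modular residues}\label{sec:ex}

The first two examples below are compactifications of a Poisson structure on $\C^N$ whose modular vector field, relative to the standard volume form, is zero. Let $H\subset\PP^N$ be the hyperplane at infinity. Near a point of $H$ we use coordinates $t=1/x_1$ and $x_i/x_1$ for $i\geq 2$, where $x_1$ is a suitable linear coordinate on $\C^N$. Let $s$ be the corresponding coordinate frame of $K^{-1}$. The frame dual to the standard volume form is $\pm t^{N+1}s$, so that \eqref{eq:gauge} gives
\begin{equation}\label{eq:infinity}
Z_s=-(N+1)\,\pi^\sharp(d\log t).
\end{equation}

\subsection{Constant Poisson structures}

\begin{theorem}\label{th:constant}
Let $\pi$ be the extension to $\PP^{2m}$ of the bivector $\sum_{i=1}^m\p_{p_i}\wedge\p_{q_i}$ on $\C^{2m}$. Then
\[ \Res^0=\cdots=\Res^{m-2}=0,\qquad \Res^{m-1}\ne0. \]
In particular, for $m\ge2$ the modular vector field vanishes along the scheme $D_0$.
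\end{theorem}

\begin{proof}
The schemes $D_{2k}$ with $k<m$ do not meet $\C^{2m}$. By symplectic symmetry, it suffices to work in the chart
\[ t=1/p_1,\quad u=q_1/p_1,\quad p_i'=p_i/p_1,\quad q_i'=q_i/p_1\qquad(i\ge2). \]
Put
\[ R=u\p_u+\sum_{i\ge2}(p_i'\p_{p_i'}+q_i'\p_{q_i'}),\qquad \pi'=\sum_{i\ge2}\p_{p_i'}\wedge\p_{q_i'}. \]
Then $\p_{p_1}=-t(t\p_t+R)$ and $\p_{q_1}=t\p_u$. Hence
\[ \pi^j=t^{2j}\big((\pi')^j+j\,\p_u\wedge(t\p_t+R)\wedge(\pi')^{j-1}\big) \]
for $j\ge1$. If $j\le m-1$, the multivector $(\pi')^j$ is non-zero and constant, and does not involve $\p_u$. If $j=m$, only the term involving $t\p_t$ survives. Thus
\[ I_k=(t^{2k+2})\ \text{ for }k\le m-2,\qquad I_{m-1}=(t^{2m+1}). \]
On the other hand, \eqref{eq:infinity} gives $Z_s=(2m+1)t^2\p_u$, and therefore
\[ Z_s\wedge\pi^k=(2m+1)\,t^{2k+2}\,\p_u\wedge(\pi')^k. \]
The coefficients of this multivector lie in $I_k$ for $k\le m-2$, but not for $k=m-1$.
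\end{proof}

Hence $\Res^{m-1}$ is the only modular residue that is non-zero for all Poisson Fano manifolds of generic rank $2m$. By Theorem \ref{th:fano}(a), a non-zero Poisson structure with $\Res^0=0$ has generic rank at least $4$. So $\PP^4$ gives an example of the lowest possible dimension.

\subsection{Linear Poisson structures}
In Theorem \ref{th:constant} the scheme $D_0$ is not reduced. This feature can be avoided.

\begin{proposition}
Let $\g=\mathfrak{sl}_n(\C)$ with $n\ge3$, and let $\pi$ be the extension to $\PP(\g^*\oplus\C)$ of the linear Poisson structure on $\g^*$. Then the scheme $D_0$ is the disjoint union of the reduced hyperplane $H$ and the reduced point $0$. One has $\Res^k=0$ for all $k\le n-3$.
\end{proposition}

\begin{proof}
Since $\g$ is unimodular, the modular vector field is zero on $\g^*$. Since $[\g,\g]=\g$, the restriction of $I_0$ to $\g^*$ is the maximal ideal of the origin.

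Near $H$, every constant vector field on $\g^*$ has the form $tw$, where $w$ is holomorphic and tangent to $H$. Every linear function has at most a simple pole along $H$. Hence $\pi=t\pi_1$, where $\pi_1$ is holomorphic and tangent to $H$. Up to a non-zero scalar, the value of $\pi_1$ at $[x]\in H$ is the image of $\pi_x$ in $\wedge^2(\g^*/\C x)$. The rank of $\pi_x$ is the dimension of the coadjoint orbit of $x\neq 0$, which is at least $2n-2$. Thus $\pi_1$ has rank at least $2n-4$ along $H$.

For $k\le n-3$ it follows that $I_k=(t^{k+1})$ near $H$. By \eqref{eq:infinity}, $Z_s$ is a multiple of $\pi_1^\sharp(dt)$, and this is divisible by $t$ since $\pi_1$ is tangent to $H$. Hence $Z_s\wedge\pi^k$ is divisible by $t^{k+1}$.
\end{proof}

\subsection{Residues that vanish pointwise}
Finally, we show that the non-zero residues in Theorem \ref{th:extremal} need not be visible on the reduced degeneracy loci. Let $A=\C[x]/(x^{n+1})$, and let $v_i$ be the vector field on $\PP(A)=\PP^n$ defined by multiplication with $x^i$. The fields $v_1,\ldots,v_n$ commute and generate an action of a unipotent group, cf.\ \cite{ht}. Denote by $\PP^d\subset\PP^n$ the projectivization of the ideal $(x^{n-d})$.

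\begin{proposition}
Let $n\ge2$ and $m=\lfloor n/2\rfloor$. The Poisson structure
\[ \pi=\sum_{i=1}^m v_{2i-1}\wedge v_{2i} \]
on $\PP^n$ has generic rank $2m$. For each $k<m$, one has $\Sigma_k=D_{2k}=\PP^{2k+1}$ as sets, while $\Res^k$ vanishes pointwise on $D_{2k}$.
\end{proposition}

\begin{proof}
At a point $y\in\PP^d\setminus\PP^{d-1}$, the vectors $v_1,\ldots,v_d$ are linearly independent, and $v_i=0$ for $i>d$. So $\pi$ has rank $2\lfloor d/2\rfloor$ at $y$, and $\ran(\pi^\sharp_y)$ is spanned by the $v_{2i-1},v_{2i}$ with $2i\le d$. This gives $D_{2k}=\PP^{2k+1}$. Theorem \ref{th:extremal} then gives $\Sigma_k=\PP^{2k+1}$.

Since the $v_i$ commute, the modular vector field for a local volume form $\nu$ is
\[ Z_s=\sum_{i=1}^m\big(\dv_\nu(v_{2i})\,v_{2i-1}-\dv_\nu(v_{2i-1})\,v_{2i}\big). \]
Suppose $2i>d$. Then $v_{2i}$ vanishes at $y$, and its divergence at $y$ is the trace of its linearization. The linearization is nilpotent, because $v_{2i}$ generates a unipotent group. Hence the $i$-th summand vanishes at $y$. This shows that $Z_s\in\ran(\pi^\sharp)$ at every point, so that $Z_s\wedge\pi^k$ takes the value zero at every point of $D_{2k}$.
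\end{proof}

\end{document}
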